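\documentclass[11pt]{article}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\title{Eigenvalues of doubly stochastic matrices from order 300}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $U_N$ be the union of the regular polygons spanned by the $j$th roots of unity, $j\le N$. Verbeken and Ginis proved that $U_N$ is the eigenvalue region of the doubly stochastic matrices of order $N$, by computer for $N\ge450$ and by hand for $N\ge10^{30}$. We prove this for every $N\ge300$, without a computer. Sort the coordinates of an eigenvector by modulus. For an eigenvalue outside $U_N$, the random permutation representing the matrix must cross every gap in this list, and each crossing loses modulus. Turning the convex hull of the coordinates already uses most of the loss that the eigenvalue allows. The remainder pays only for small gaps. All the moduli are then comparable, and a Fourier estimate on one cycle puts the eigenvalue in a polygon.
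\end{abstract}

\section{What it costs to leave the ring}

A nonnegative square matrix $A$ is \emph{doubly stochastic} when all its rows and columns sum to one. By Birkhoff's theorem~\cite{birkhoff} it is the mean of a random permutation $P$. If $Av=zv$, picture the coordinates of $v$ as marks in the plane. The permutation sends $v_i$ to the mark $v_{P(i)}$, no two labels choose the same target, and $\E v_{P(i)}=zv_i$.

\paragraph{A ring and one more mark.}
Put $h$ marks on the unit circle. If $P$ permutes them, the quotients $v_{P(i)}/v_i$ multiply to one. Measure their arguments from the normal to a side of the regular $h$-gon. These angles add to an odd multiple of $\pi$, so the projections on the normal add to at most $h\cos(\pi/h)$. This keeps $z$ in the polygon. The shortfall from $h$ is about $\pi^2/(2h)$.

Now offer one more mark, of modulus $1-\Delta$. A permutation that uses it escapes the condition on the angles, but loses $\Delta$. Only a step smaller than about $\pi^2/(2h)$ can be profitable. This suggests that an eigenvalue outside the polygons needs a staircase of small steps leading far towards the centre. We shall show that there are too few marks to build one.

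\paragraph{Which orders are known?}
Write $D_N$ for the set of eigenvalues of doubly stochastic matrices of order $N$. Let $\Pi_j$ be the convex hull of the $j$th roots of unity and $U_N=\bigcup_{j\le N}\Pi_j$. Averaging powers of a cycle shows that $U_N\subseteq D_N$. Perfect and Mirsky asked about equality and proved it for $N\le3$~\cite{pm}. It holds for $N=4$ by Levick, Pereira and Kribs~\cite{four}, and fails for $N=5$ by Mashreghi and Rivard~\cite{five}. The computations of Harlev, Johnson and Lim support it for $6\le N\le11$~\cite{hjl}.

Verbeken and Ginis recently proved equality for $N\ge10^{30}$ by hand, and for $N=6$ and $N\ge450$ with computer assistance~\cite{vg}. They also showed that in each order the two regions agree near the unit circle~\cite{vglocal}. We lower the threshold and remove the computer.

\begin{theorem}\label{main}
For every integer $N\ge300$ we have $D_N=U_N$.
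\end{theorem}

The orders $7\le N\le299$ remain open.

\paragraph{What is borrowed and what is added.}
The framework is that of~\cite{vg}. From there come radial cuts, the winding integer, the comparison of two permutations against a violated side, the twisted projection, tilted planes, and the bookkeeping of Farey ranks. The estimates of~\cite{vg} that reach $450$ are established only for $N\ge450$, so we prove every version needed here.

The main addition is Lemma~\ref{floor}. It subtracts the cost of turning the hull from the budget for crossing a cut. Together with Lemma~\ref{twist} it replaces the counts of interior marks and the certified convex tests of~\cite{vg}. The prefix theorem also becomes shorter, since only two winding integers occur in our proof of it.

A reader may accept Theorem~\ref{prefix} at first and continue with Section~\ref{prices}. Sections~\ref{small} and~\ref{large} add up the gaps.

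\subsection{The rational neighbours and the hull}

From now on $N\ge300$, $A$ is doubly stochastic of order $N$, and $Av=zv$ with $v\ne0$ and $z\notin U_N$. We seek a contradiction. Eigenvalues of modulus one are roots of unity of order at most $N$, and $\Pi_2=[-1,1]$. So $z=\varrho e^{i\theta}$ is nonreal with $\varrho<1$. Put
\[
 \varepsilon=-\log\varrho,\qquad \alpha=\theta/2\pi,\qquad f(x)=\{x\}(1-\{x\}).
\]
Scale and label so that the moduli $r_i=|v_i|$ satisfy $1=r_1\ge\dots\ge r_N$. The \emph{prefix} $h$ consists of the labels $1,\dots,h$. A permutation \emph{keeps} the cut $h$ if it permutes the prefix, and otherwise \emph{crosses} it. Let $q_h$ be the probability of crossing and put $\Delta_h=r_h-r_{h+1}$.

Along a side of $\Pi_j$, the logarithm of the radius vanishes at both ends and has second derivative at most $\sec^2(\pi/j)$ in the angle. Since $z\notin\Pi_j$,
\begin{equation}\label{deficit}
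 \varepsilon<19.75\,f(j\alpha)/j^2\qquad(N/2\le j\le N).
\end{equation}
The number $\alpha$ lies strictly between two neighbouring fractions $p/d<p'/e$ of Farey order $N$. After conjugating we may assume $d\le e$. Then
\[
 \alpha=\frac pd+\frac t{de},\qquad 0<t<1,\qquad p'd-pe=1,\qquad d+e>N .
\]
Dmitriev and Dynkin proved that an eigenvalue of a stochastic matrix of order $N$ with $|\arg z|\le2\pi/N$ lies in $\Pi_N$~\cite{dd}. Hence $d\ge2$. Both $m=d\lfloor N/d\rfloor$ and $e$ exceed $N/2$ and $N-d$. Define
\[
 M=\min(m,e),\quad \kappa=\min\Big\{\frac{f(m\alpha)}{m^2},\frac{f(e\alpha)}{e^2}\Big\},\quad
 F=\frac{Mt}e,\quad E=\frac{M\kappa de}t,\quad B=E+F .
\]
We have $\{m\alpha\}=mt/(de)$ and $\{-e\alpha\}=(1-t)/d$. Therefore
\begin{gather}
 \varepsilon<19.75\kappa,\qquad \frac te\ge\kappa dm,\qquad \frac{1-t}d\ge\kappa e^2,\qquad
 \kappa\le\frac1{de(m+e)},\label{kappa}\\
 E\le1-\frac Fd,\qquad E\le\frac{1-F}F\Big(1-\frac{1-F}d\Big).\label{EF}
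\end{gather}
For the last bound note that its right side decreases in $F$ and that $F\le t$. Use the first bound in \eqref{EF} for $F\le\frac12$ and the second for $F\ge\frac12$. This gives $B\le\frac32-\frac1{2d}$ and $\kappa M^2=EF/d\le f(\frac1{2d})$.

The return $z^d=Re^{i\varphi}$ has the small angle $\varphi=2\pi F/M$. Put
\[
 k_0=\frac{1-R}{R\sin\varphi},\qquad k=\frac{1-R\cos\varphi}{R\sin\varphi}=k_0+\tan\frac\varphi2 .
\]
Since $d\varepsilon<9.875/M^2$ and $d\varepsilon/\varphi<1.00056\,\pi E/M$, we have $k_0\le1.002\,\pi E/M$ and $k\le1.002\,\pi B/M$. For $M\ge256$ the factor $1.001$ suffices.

\begin{lemma}\label{hull}
Let the convex hull of the marks have $b$ edges, subtending angles $2X_1,\dots,2X_b$ at zero. Then
\[
 \sum X_j=\pi,\qquad \sum X_j^2\le\pi k,\qquad b\ge\pi/k>.665M>100 .
\]
Every vertex has modulus at least $1-19.75E/(dM)-25/M^2$.
\end{lemma}
\begin{proof}
Multiplication by $z$ maps the hull into itself, so the hull contains every $z^jv_1$. The first $d$ of these points lie within an angle $\varphi$ ahead of the directions of a regular $d$-gon. Follow each for $\lceil e/(dt)\rceil$ returns. The resulting points have exponents below $e/t+2d$ and angular gaps at most $\varphi$. The hull thus contains the disk of radius $\varrho^{e/t+2d}\cos(\varphi/2)$, which gives the last assertion.

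Let an edge run counterclockwise from modulus $r$ to modulus $r'$. The return of its first vertex lies on its inner side, so $r/r'\le\cos2X+k\sin2X\le\exp(2kX-2X^2)$. Multiply around the hull and apply Cauchy--Schwarz.
\end{proof}

\section{A prefix cannot end at a large gap}

Brackets $\av{\cdot}$ denote the average over a prefix $h$. Put $\mu=\av{r^2}$ and $Z_j=\av{r^j}\av{r^{-j}}$ for $j=1,2$. Call the prefix \emph{admissible} if $h\ge100$, $hr_h^2\ge50$, and
\[
 \text{either}\quad \mu\ge.84,\ Z_2\le1.13,\qquad\text{or}\quad \mu\ge.77,\ Z_2\le1.11 .
\]

\begin{theorem}\label{prefix}
If the prefix $h$ is admissible, then $h<N$ and $r_h^2-r_{h+1}^2<12.5/h$.
\end{theorem}

Letters introduced in this section are local to it. Divide $v$ by $\sqrt\mu$, which can only enlarge the gap. Now $\av{r^2}=1$, $r_i^2\le V$ and $\av{r^{-2}}\le Z$, where $(V,Z)$ is $(1.2,1.13)$ or $(1.3,1.11)$. Write $\|x\|^2=\av{|x|^2}$, $v_P=(v_{P(i)})_{i\le h}$, and
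\[
 \gamma=2\pi/h,\quad \omega=e^{i\gamma},\quad a=|\omega-1|^2,\quad M_1=\av v,\quad M_2=\av{v^2}.
\]

\subsection{One turn along a cycle}

The next lemma is a stable form of the discrete Wirtinger inequality~\cite{ftt}. It follows the plan of estimate (P7) in~\cite{vg}.

\begin{lemma}\label{pair}
Let $S$ permute the prefix. Suppose the angles $x_i=\operatorname{Arg}(v_{S(i)}/v_i)$ lie in $[-\pi/2,\pi/2]$ and sum to $2\pi$. Put $\cE=\|v_S-v\|^2$ and $\cT=\|v_S-\omega v\|^2$. Then
\[
 \cE\ge.88a,\qquad \cT\le\tfrac73\cE,\qquad
 \cT\le13\big(\cE-a+215a|M_1|^2\big)+1.74a|M_2|^2 .
\]
\end{lemma}
\begin{proof}
For $0<\lambda\le.14$ and $|x|\le\pi/2$,
\begin{equation}\label{edge}
 2(1-\cos x)\ge2\lambda x-1.003\lambda^2+\tfrac34(x-\lambda)^2 .
\end{equation}
Indeed the left side is at least $x^2-x^4/12$. The term $x^4/12$ is at most $.003\lambda^2$ on $[0,1.1\lambda]$ and at most $(x-\lambda)^2/4$ elsewhere.

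Put $w_i=r_ir_{S(i)}$, so that $\av w\le1$, $\av{1/w}\le Z$ and $\gamma/w_i\le2\pi/50$. Let $\mathcal R=\av{(r_S-r)^2}$ and $\mathcal S=\av{w(x-.9\gamma/w)^2}$. Taking $\lambda=.9\gamma/w_i$ in \eqref{edge} gives
\[
 \cE=\mathcal R+\av{2w(1-\cos x)}\ge\mathcal R+\tfrac34\mathcal S+(1.8-.8125Z)\gamma^2 .
\]
Consequently
\begin{equation}\label{crude}
 \cT\le\mathcal R+\av{w(x-\gamma)^2}\le\mathcal R+\tfrac74\mathcal S+\tfrac73(.81Z-.8)\gamma^2
 \le\tfrac73\big(\cE-(2.6-1.6225Z)a\big).
\end{equation}
This proves the first two claims. Put $y=\cE/a-1+215|M_1|^2$, and let $y_0$ be $.052$ or $.044$ in the two cases for $(V,Z)$. If $y\ge y_0$, then \eqref{crude} gives $\cT\le13ay$. Assume $y<y_0$. Then $\cT\le.666a$.

\smallskip\noindent\emph{How many labels can the turn omit?}
Some cycle of $S$ has angle sum at least $2\pi$. Let its length be $\ell=qh$ and put $s=1-q$. On this cycle use \eqref{edge} with $\lambda=\gamma/w_i$. We get $\cE/\gamma^2\ge2-1.003(Z-s/V)$. Hence $s<.222$ in the first case and $s<.204$ in the second.

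Expand the marks along the cycle as $\sum_jc_je^{2\pi ijn/\ell}$. Put $m_j=q|c_j|^2$ and $\lambda_j=4\sin^2(\pi j/\ell)$. A prime on a sum omits $j=0,\pm1$. The omitted labels contribute some $V_o\le Vs$ to $\av{r^2}$ and some $ay_o$ to $\cE$. With $ay_1=\sum'(\lambda_j-\lambda_1)m_j$, Parseval's identity reads
\[
 \cE=ay_o+ay_1+\lambda_1(1-V_o-m_0).
\]
Since $q|c_0|\le|M_1|+s\sqrt V$, we have $m_0\le(1.01Vs^2+101|M_1|^2)/q$. Concavity of the sine gives $q^2\le a/\lambda_1\le q^2+.002s$. Therefore
\[
 y\ge y_o+y_1+\frac{s(1.998-V-s-1.01Vs/q)}{q^2+.002s}+\Big(215-\frac{101}{q^3}\Big)|M_1|^2 .
\]
The last term is nonnegative. In the first case the fraction exceeds $.054$ at $s=.075$ and $.084$ at $s=.222$. In the second it exceeds $.045$ at $s=.075$ and $.050$ at $s=.204$. Its numerator is concave and its denominator convex, so it exceeds $y_0$ between these points. Thus $s<.075$, and
\[
 y\ge y_o+y_1+.51s+87|M_1|^2,\qquad m_0\le.107s+110|M_1|^2 .
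\]

\smallskip\noindent\emph{How large is the backward mode?}
The primed modes have $\lambda_j\ge3.99\lambda_1$. Hence $V_o+m_0+\sum'm_j\le2.76y<.144$. Mode $j$ contributes $|e^{2\pi ij/\ell}-\omega|^2m_j$ to $\cT$. For $j=-1$ this multiplier lies between $3.99a$ and $4.34a$. So $m_{-1}\le.167$ and $m_1\ge.689$. Only opposite frequencies contribute to $M_2$, which gives $2\sqrt{m_1m_{-1}}\le|M_2|+2.76y$.

The multiplier is $a$ for $j=0$, at most $.088sa$ for $j=1$, and at most $3.01(\lambda_j-\lambda_1)$ on the primed modes. The omitted labels contribute at most $2a(y_o+V_o)$. Altogether
\[
 \cT/a\le5.5y+1.58(|M_2|+2.76y)^2\le13y+1.74|M_2|^2 .\qedhere
\]
\end{proof}

\subsection{Two winding integers}

Suppose Theorem~\ref{prefix} fails, so that $h=N$ or the squared gap is at least $12.5/h$. Put $c=\cos(\pi/h)$. As $z\notin\Pi_h$, some normal direction $\psi=(j+\frac12)\gamma$ has $\Re(e^{-i\psi}z)>c$. Put $Y_P=\|v_P-e^{i\psi}v\|^2$. A draw is \emph{good} if it keeps the cut and $Y_P\le29/h^2$. Let $p$ be the probability of a bad draw, and let $\E_G$ be expectation conditional on a good one. If $p=1$, omit all terms involving $\E_G$.

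For a good draw the angles $\beta_i=\operatorname{Arg}(e^{-i\psi}v_{P(i)}/v_i)$ satisfy $\sin^2(\beta_i/2)\le29/200$, so $|\beta_i|<\pi/4$. The quotients multiply to one, so $\psi+\av\beta=\gamma k_P$ with $k_P$ an integer. Cauchy--Schwarz gives $\av\beta^2\le ZY_P/.949<(3\pi/h)^2$. Hence $k_P\in\{j,j+1\}$, and $\zeta=\E_G\omega^{k_P}$ lies on the violated side.

Put $W_P=\omega^{-k_P}v_P$ and
\[
 u=\E_Gv_P,\quad U=\E_G\|v_P-u\|^2,\quad \Theta=\E_G\|W_P-\E_GW_P\|^2,\quad
 \sigma^2=\E_G\|W_P-v\|^2 .
\]
Take two independent good draws. If their integers differ, Lemma~\ref{pair} applies to the permutation carrying the targets of the lower one to those of the higher. This happens with probability $2(1-|\zeta|^2)/a$. If the integers agree, the $v$'s and the $W$'s are equally far apart. A variance is half a mean squared distance, so
\begin{equation}\label{variance}
 1-|\zeta|^2\le\frac U{.88},\quad \Theta\le\tfrac73U,\quad
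 \frac\Theta{13}\le U-(1-|\zeta|^2)+U\,\Xi,\quad \Xi=245|M_1|^2+.153|M_2|^2 .
\end{equation}

Write $u=z_Gv+u_\perp$ with $u_\perp\perp v$, and put $H=\|u_\perp\|^2$. How far is $z_G$ from $\zeta$? The quotients $\xi_i=W_{P,i}/v_i$ have $\av{\log\xi}=0$ and arguments at most $\chi=\pi/4+\pi/100$ in size. We have
\[
 |\xi_i-1-\log\xi_i|\le|\xi_i-1|^2\int_0^1\frac{(1-s)\,ds}{|1+s(\xi_i-1)|^2}
 \le\frac{\chi}{2\sin\chi}\,\frac{|W_{P,i}-v_i|^2}{r_h^2}.
\]
Hence $R_P=\av\xi-1$ satisfies $|R_P|\le.01122\,h\|W_P-v\|^2$. Also $\|W_P-v\|\le8.53/h$, so $\E_G|R_P|\le.0958\sigma$. Now $\av{u/v}=\zeta+\E_G\omega^{k_P}R_P$, while
$|\av{u_\perp/v}|=|\av{u_\perp(1/v-\bar v)}|\le\sqrt{(Z-1)H}$. Thus
\[
 |z_G-\zeta|\le\E_G|R_P|+.3606\sqrt H .
\]
The covariance $u-\zeta\E_GW_P$ has norm at most $\sigma\sin(\pi/h)$. It follows that $\|\E_GW_P-v\|\le.1274\sigma+1.362\sqrt H$. Since $\sigma^2=\Theta+\|\E_GW_P-v\|^2$, we get $\sigma^2\le1.021\Theta+9.5H$. Therefore
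\[
 \sqrt a\,\E_G|R_P|\le.0705\sigma^2\le.072\Theta+H .
\]
Write $e^{-i\psi}\zeta=c+i\beta'$, where $2|\beta'|\le\sqrt a$. Expanding $|z_G|^2$ about $\zeta$ gives
\[
 2c\big(\Re(e^{-i\psi}z_G)-c\big)\le|z_G|^2-|\zeta|^2+\sqrt a\,|z_G-\zeta| .
\]
Insert $|z_G|^2=1-U-H$ and \eqref{variance}. The result is
\begin{equation}\label{good}
 2c\big(\Re(e^{-i\psi}z_G)-c\big)\le U\,\Xi-.0049\Theta+.3606\sqrt{aH}.
\end{equation}

\subsection{What the bad draws must pay}

Put $x=1-\varrho^2$, $\Gamma=1-\E\|v_P\|^2$ and $Y=\E[\mathbf1_{\rm bad}Y_P]$. Each label sent out of the prefix lowers $\|v_P\|^2$ by at least $12.5/h^2$. The expected number of such labels is therefore at most $h^2\Gamma/12.5$. The variance about $zv$ splits as
\[
 x-\Gamma=(1-p)U+\Omega,\qquad \Omega=(1-p)\|u-zv\|^2+\E[\mathbf1_{\rm bad}\|v_P-zv\|^2].
\]
We claim that $\Omega\le4Y+40p/h^2$. For $p>\frac12$ use $\Omega\le x<\pi^2/h^2$. Otherwise Cauchy--Schwarz bounds $\Omega$ by twice its second term, and $|z-e^{i\psi}|<\pi/h$.

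Summing the row equations over the prefix gives $|1-z||M_1|\le2\sqrt V h\Gamma/12.5$. Here $|1-z|\ge3.97/d$, and $x<79/(dN^2)$ by \eqref{kappa}. Hence $|M_1|\le.0122\,\Gamma/x$.

For the second moment, two good draws $P,Q$ with $\cT=\|W_Q-W_P\|^2$ satisfy
\[
 |\av{(v_Q-v_P)^2}|\le\cT+\mathbf1_{k_P\ne k_Q}\big(a|M_2|+2\sqrt{a\cT}\big).
\]
By \eqref{variance}, $|\E_G\av{(v_P-u)^2}|\le1.14U|M_2|+3.7\sqrt{U\Theta}$. Compare
$\E\av{v_P^2}=z^2M_2+\E\av{(v_P-zv)^2}$ with $M_2$ to obtain
\[
 (|1-z^2|-1.14x)|M_2|\le3.7\sqrt{x(1-p)\Theta}+\Omega+2Vh\Gamma/12.5 .
\]
We have $|1-z^2|\ge2\pi\varrho f(2\alpha)$. Take $j=2\lfloor N/2\rfloor$ in \eqref{deficit} and use the subadditivity of $f$. This gives $x<19.75f(2\alpha)/(N-1)$, so the factor on the left is at least $Nx/3.2$. Thus
\[
 |M_2|\le.666\,\Gamma/x+.04\sqrt{(1-p)\Theta/x}+.011\,\Omega/x .
\]
Square this with the weights $1.2$, $12$, $12$. The products $(1-p)U\Gamma$ and $(1-p)U\Omega$ are at most $x^2/4$. We find
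\begin{equation}\label{moments}
 (1-p)U\,\Xi\le.0295\Gamma+.003(1-p)\Theta+.0001\Omega .
\end{equation}

It remains to average. We have $z=\E\av{v_P\bar v}$, and every draw satisfies
\[
 2\big(\Re(e^{-i\psi}\av{v_P\bar v})-c\big)=2(1-c)-(1-\|v_P\|^2)-Y_P .
\]
Use this on the bad draws and \eqref{good}, \eqref{moments} on the good ones. Projecting $\E v_P=zv$ onto $v^\perp$ gives $(1-p)\sqrt H\le\sqrt{pY}$. Therefore
\[
 0<.0296\Gamma+.0005Y+\frac{2.267}h\sqrt{pY}+\frac{9.874\,p}{h^2}-\Gamma-Y .
\]
The term with the square root is at most $.575Y+2.235p/h^2$. Hence
\[
 .9704\,\Gamma+.4245\,Y<12.11\,p/h^2 .
\]
A draw that crosses the cut contributes at least $.9704\cdot12.5/h^2$ per unit probability to the left side. Any other bad draw contributes at least $.4245\cdot29/h^2$. Both exceed $12.11/h^2$. This contradiction proves Theorem~\ref{prefix}.

\section{Two prices for crossing a cut}\label{prices}

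We return to the scale $r_1=1$. For a prefix $h$ put $L=\sum_{i\le h}r_i$ and $Q=\sum_{i\le h}1/r_i$, so that $LQ=h^2Z_1$. Since $\E r_{P(i)}\ge\varrho r_i$, we always have $q_h\Delta_h\le\varepsilon L$. The two lemmas of this section lower this budget in different ways.

\subsection{The angle left by a kept cut}

The first lemma is a form of inequality (R5) in~\cite{vg}. Write $\nu=\operatorname{dist}(h\alpha,\mathbb Z)$ and $\chi=.9996$.

\begin{lemma}\label{twist}
For an admissible prefix $h<N$ and $2\nu\le u\le1$,
\begin{align}
 q_h\Big(\Delta_h-\frac{\pi^2u^2}{2Q}\Big)&\le\varepsilon L-\frac{2\pi^2\chi\,\nu(u-\nu)}Q,\label{tw1}\\
 q_h\Delta_h+(1-q_h)\frac{2\pi^2\chi\nu^2}Q&\le\varepsilon L .\label{tw2}
\end{align}
\end{lemma}
\begin{proof}
For $0\le s\le\pi$ choose $\lambda$ so that the angles $t_i=\arcsin(\lambda/r_i)$, $i\le h$, sum to $s$. Put $D(s)=\sum r_i(1-\cos t_i)$. Admissibility gives $t_i<.045$, so $D'(s)=\lambda$ lies between $\chi s/Q$ and $s/Q$. On $[-\pi,\pi]$ the function $r_i(1-\cos y)-\lambda y$ is least at $t_i$. Hence any angles $y_i\in[-\pi,\pi]$ with $|\sum y_i|\ge s$ satisfy $\sum r_i(1-\cos y_i)\ge D(s)$.

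Take $s=\pi(u-2\nu)$, and give the $t_i$ the sign of the shortest residue of $h\theta$. Consider
\[
 \sum_{i\le h}\Re\big(v_{P(i)}e^{-i(\theta+t_i)}\bar v_i/r_i\big).
\]
Its mean is $\varrho(L-D(s))\ge L-\varepsilon L-D(s)$. For a crossing draw it is at most $L-\Delta_h$. For any other draw the arguments of its terms sum to $\pm\pi u$ modulo $2\pi$, so it is at most $L-D(\pi u)$. Thus
$q_h\Delta_h+(1-q_h)D(\pi u)\le\varepsilon L+D(s)$. The bounds on $D'$ give \eqref{tw1}. The choice $u=2\nu$ gives \eqref{tw2}.
\end{proof}

\subsection{What the hull leaves over}

The hull has to turn through $\varphi$ at each return. If its $b$ vertices were equally spaced on the unit circle, each would have a radial allowance of about $\varphi k$ per return. The turn would use about $\varphi\pi$ of the total, leaving $\varphi(bk-\pi)$ for all other purposes. The next lemma makes this precise for any configuration.

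Let $\rho_1$ be a lower bound for the moduli of the hull vertices. Choose $0<\rho_2<\rho_1$, and let $n$ count the labels with $r_i>\rho_2$. Put
\[
 \lambda=.07,\quad \lambda'=1+\lambda-\lambda^2,\quad c_0=\sqrt{\lambda(\rho_1-\rho_2)},\quad
 c=1+\lambda+\lambda'\Big(\frac k{4(c_0/\lambda'-k)}+\frac{1-\rho_2}8\Big).
\]

\begin{lemma}\label{floor}
If $c_0/\lambda'>k$, then for $n\le h<N$,
\[
 q_h\Delta_h\le\frac\varphi d\Big[c(nk-\pi)+\pi\lambda^2+\frac{\pi\lambda'(1-\rho_2)}8+k_0(h-n)\Big].
\]
\end{lemma}
\begin{proof}
Put $\delta_0=\rho_1-\rho_2$. Let $\Psi(r)=r$ for $r\le\rho_2$. Let its slope rise linearly to $1+\lambda$ on $[\rho_2,\rho_1]$ and stay constant afterwards. Let $\mathcal X$ consist of the marks and the closed disk of radius $\rho_2$. At a mark $v_i$ with $r_i>\rho_2$ consider the affine function
\[
 \ell_i(x)=\Psi(r_i)+\Psi'(r_i)\big(\Re(x\bar v_i)/r_i-r_i\big)+T_i\Im(x\bar v_i)/r_i .
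\]
Take the largest $T_i$ for which $\ell_i\le\Psi(|\cdot|)$ on $\mathcal X$. Contact occurs at a point $x'\in\mathcal X$ lying an angle $\beta\in(0,\pi)$ ahead of $v_i$. With $\mathcal B=\Psi(|x'|)-\Psi(r_i)-\Psi'(r_i)(|x'|-r_i)$, we have
\[
 T_i=\Psi'(r_i)\tan\frac\beta2+\frac{\mathcal B}{|x'|\sin\beta}\ge\Psi'(r_i)\frac\beta2+\frac{\mathcal B}\beta .
\]

\smallskip\noindent\emph{Following the contacts along an edge.}
Take a hull edge of angle $2X$. Start at its first vertex and pass repeatedly to the contact point. Stop on entering the disk or on reaching a total angle $\Sigma\ge2X$. The marks we depart from form the \emph{chain} of the edge. They lie in its half-open sector, so different edges have disjoint chains.

Let $\delta\in[0,\delta_0]$ be the greatest depth below $\rho_1$ that is reached, truncated at $\delta_0$. Each $\mathcal B$ is at least $\lambda/(2\delta_0)$ times the squared change of truncated depth. By Cauchy--Schwarz,
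\[
 \sum_{\rm chain}T_i\ge\Big(1+\lambda-\frac{\lambda\delta}{\delta_0}\Big)\frac\Sigma2+\frac{\lambda\delta^2}{2\delta_0\Sigma}.
\]
If $\delta=\delta_0$ or $\Sigma\ge2c_0$, this is at least $c_0$. Otherwise $2X\le\Sigma<2c_0$, and minimizing over $\delta$ leaves at least $\lambda'\Sigma/2$. We may therefore decrease the $T_i$, keeping them nonnegative, until their sum is $\bar T=\min(c_0,\lambda'X)$.

Let $\mathcal F$ be the maximum of $\Psi(|x|)$ and the functions $\ell_i$ of all chains. It is convex and equals $\Psi(|x|)$ on $\mathcal X$. In units of $R\sin\varphi$, the loss $\mathcal F(v_i)-\mathcal F(z^dv_i)$ is at most $r_i((1+\lambda)k-T_i)$ on a chain. It is at most $(1+\lambda)k$ at the other labels $i\le n$, and at most $k_0$ for $i>n$. Since $\rho_2<r_i\le1$ on the chains, the first $n$ labels lose at most
\[
 (1+\lambda)nk-\lambda'\pi+\lambda'\sum_j(X_j-c_0/\lambda')_++(1-\rho_2)\lambda'\sum_j(X_j-k)_+ .
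\]
Lemma~\ref{hull} and $b\le n$ bound the two sums:
\[
 \sum(X_j-c_0/\lambda')_+\le\frac{\sum(X_j-k)^2}{4(c_0/\lambda'-k)}\le\frac{k(nk-\pi)}{4(c_0/\lambda'-k)},\qquad
 \sum(X_j-k)_+\le\frac{\sum(X_j-k/2)^2}{2k}\le\frac{nk}8 .
\]
So the total loss on the prefix $h$ is at most $R\sin\varphi$ times the bracket in the statement.

\smallskip\noindent\emph{Every step of the return pays for the cut.}
The convex function $x\mapsto\mathcal F(z^jx)$ is at least $\varrho^jr_i$ at $v_i$, with equality for $i>n$. Jensen's inequality gives
\[
 \sum_{i\le h}\mathcal F(z^{j+1}v_i)\le\E\sum_{i\le h}\mathcal F(z^jv_{P(i)})
 \le\sum_{i\le h}\mathcal F(z^jv_i)-\varrho^jq_h\Delta_h .
\]
Sum over $0\le j<d$ and use $\varrho^j\ge R$.
\end{proof}

\section{Denominators up to forty-five}\label{small}

In both remaining sections we choose a nonincreasing \emph{profile} $\rho(\tau)$ and prove by induction that the moduli stay above it. The profile makes each prefix $h\ge b$ admissible, so the estimates at the next cut are available. When the induction reaches $h=N$, it contradicts Theorem~\ref{prefix}.

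Here $2\le d\le45$ and $\tau=h/M$. Each row of the table covers a range $d_-\le d\le d_+$. In that row $M\ge M_0=301-d_+$ and $N/M\le\bar\tau=300/M_0$.

\begin{center}\small
\begin{tabular}{@{}lcccccccccc@{}}
\toprule
$d$&$\rho_2$&$\tau_0$&$\tau_1$&$\xi$&$a_0$&$a_1$&$a_2$&$a_3$&$Z_1\le$&$Z_2\le$\\
\midrule
$2$, $F>.45$&.945&.790&.986&.05&.901&.363&.275&.165&1.016&1.110\\
$2$, $F\le.45$&.945&.806&.984&.05&.901&.338&.304&.182&1.014&1.095\\
$3$&.955&.741&.981&.05&.913&.354&.288&.179&1.017&1.126\\
$4$--$5$&.955&.705&.981&.05&.915&.330&.312&.217&1.017&1.124\\
$6$--$10$&.955&.681&.986&.10&.918&.258&.397&.329&1.012&1.086\\
$11$--$25$&.955&.667&.988&.62&.913&.154&.501&.444&1.008&1.067\\
$26$--$45$&.955&.663&.988&2.7&.874&.068&.539&.485&1.008&1.079\\
\bottomrule
\end{tabular}
\end{center}

Take $\rho_1=1-19.75E_+/(d_-M_0)-25/M_0^2$, with $E_+=.775$ in the first row and $E_+=1$ in the others. This is permitted by \eqref{EF} and Lemma~\ref{hull}. Put $\ell=\tau_1-\tau_0$ and $w=(\tau-\tau_0)/\ell$. The profile is $\rho_1$ for $\tau<\tau_0$ and $a_0-a_1w^2$ on $[\tau_0,\tau_1]$. Beyond $\tau_1$ its square falls linearly from $a_2$ to $a_3$, which it reaches at $1+(d-1)/M$. We shall prove
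\begin{equation}\label{induct}
 r_{h+1}\ge\rho(h/M)\qquad(0\le h<N).
\end{equation}

\subsection{The moments allowed by a profile}

Put $J_j(r)=(r/r_0)^j+(r_0/r)^j-2$ for any $r_0>0$. The inequality of the means gives
\begin{equation}\label{Zbound}
 Z_j\le\big(1+\tfrac12\av{J_j}\big)^2 .
\end{equation}
Take $r_0=.95$. A modulus above the profile has $J_j\le J_j(1)+\mathbf1_{\tau\ge\tau_0}J_j(\rho(\tau))$. This bound increases with $\tau$, so its mean on the whole interval dominates its mean on any prefix. The integrals needed are
\[
 I=\int_0^1\frac{dw}{a_0-a_1w^2}=\frac{\operatorname{artanh}\sqrt{a_1/a_0}}{\sqrt{a_0a_1}},\qquad
 \int_0^1\frac{dw}{(a_0-a_1w^2)^2}=\frac{I+(a_0-a_1)^{-1}}{2a_0},
\]
and the mean $\log(a_2/a_3)/(a_2-a_3)$ of $\rho^{-2}$ on the last piece. They give the column $Z_1$, valid for $h\le\tau_1M$, and the column $Z_2$, valid for all $h$. For example, at $d=3$ the means of $J_2$ on the last two pieces are below $.231$ and $2.197$. Then
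\[
 \av{J_2}\le.0106+(.24\cdot.231+.02572\cdot2.197)/1.0067<.122 .
\]
In every row the mean of $\rho^2$ exceeds $.84$. The condition $hr_h^2\ge50$ follows at once from the table, except at the end of the first row. There $h-1\le M$, and \eqref{end} below gives $r_h^2\ge.186$, which suffices. Thus the profile makes the prefixes admissible.

\subsection{The size of one gap}

Let $F_0=.45$ in the second row and $F_0=\frac12$ in the others. Put $E_0=1-F_0/d$, $B_0=E_0+F_0$, and $\kappa_0=f(F_0/d_-)$. Then $B\le B_0$, $\kappa M^2\le\kappa_0$ and $\tau_0\le.988/B_0$. In particular $b>\tau_0M$, so \eqref{induct} holds for $h<n$.

In Lemma~\ref{floor}, substituting $k\le1.001\pi B_0/M_0$ gives $c\le1.2$ in the first row and $c\le1.24$ in the others. We may therefore enlarge $c$ to $2E_0/B_0$. Put $\tau_n=n/M$. The lemma now gives
\[
 q_h\Delta_h\le19.76\,\kappa M\Big[c\Big(\tau_n-\frac{.988-F\tau_n}E\Big)+\tau-\tau_n\Big].
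\]
Suppose for now that $\tau_n\le.988$. By \eqref{EF}, the quotient $(.988-F\tau_n)/E$ is at least its value at $(F_0,E_0)$. Indeed the first bound in \eqref{EF} gives a decreasing function of $F\le\frac12$, and the second an increasing function of $F\ge\frac12$. With $x=\tau-\tau_0$ and $x_n=\tau_n-\tau_0$ we obtain
\begin{equation}\label{S}
 q_h\Delta_h\le S_h:=19.76\,\kappa M(x_n+x).
\end{equation}

How small can $q_h$ be? For $h\le M$ we have
\[
 f(h\alpha)\ge\kappa hM\big(1+\vartheta(1-\tau)\big),\qquad \vartheta=\min\{1,F/(dE)\}.
\]
If $d\mid h$, this follows from $f(h\alpha)/h=f(m\alpha)/m+(m-h)(t/de)^2$. Otherwise $\{h\alpha\}$ lies between $1/d$ and $1-(1-t)/d$, so $f(h\alpha)\ge f(e\alpha)\ge\kappa M^2$. In the first row $\vartheta\ge.29$, and in the others we use $\vartheta\ge0$.

Take $u=1$ in \eqref{tw1} and use $1/Q=L/(h^2Z_1)$ and $L\le h$. The tabulated $Z_1$ and $\tau_1$ give, for $\tau\le\tau_1$,
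\[
 q_h\frac{\pi^2}{2h}\ge q_h\Delta_h+19.76\,\kappa M\,\Upsilon,\qquad
 \Upsilon=\frac{.9985(1+\vartheta(1-\tau))}{Z_1}-\tau>\tau_1-\tau .
\]
In the first row even $\Upsilon>1.285(\tau_1-\tau)$. Divide by $q_h>0$ and use \eqref{S}. This gives $\Delta_h\le\frac{\pi^2}{2h}\,\frac{x_n+x}{x_n+x+\Upsilon}$, and hence
\begin{equation}\label{G}
 M\Delta_h\le G(\tau):=\frac{4.935\,(x_n+x)}{\tau\,(x_n+\ell)}\qquad(\tau_n\le\tau\le\tau_1).
\end{equation}
In the first row we replace the factor $\tau$ in the denominator by $.97$. This is allowed because
$(\tau_1-y)\big(1+.285y/(2\ell-y)\big)\ge.97$ for $0\le y\le\ell$, a quadratic inequality with negative discriminant. In all rows $G$ increases and is at most $5.1$.

Beyond $\tau_1$ we use Theorem~\ref{prefix}. Fix $r_*\le\rho_2$. Let $\Phi(r)=r$ for $r\ge r_*$ and $\Phi(r)=(r^2+r_*^2)/(2r_*)$ for $r\le r_*$. A drop of $\Phi$ is at most the drop of $r$, and at most the drop of $r^2/(2r_*)$. Extend $G$ by the constant $6.25/(r_*\tau_1)$ for $\tau>\tau_1$. Then $G$ is nondecreasing, and every cut $h\ge n$ satisfies
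\begin{equation}\label{drop}
 \Phi(r_h)-\Phi(r_{h+1})\le S_h+(1-q_h)G(\tau)/M .
\end{equation}

\subsection{How many cuts can one permutation keep?}

Suppose $P$ keeps two cuts at distance $s<d$. It then permutes the block of $s$ labels between them. The angular errors $\beta_i=\operatorname{Arg}(e^{-i\theta}v_{P(i)}/v_i)$ on this block sum to $-s\theta$ modulo $2\pi$. Hence
\[
 \sum|\beta_i|\ge\omega:=\min\Big\{1,\frac{2\pi}d\Big(1-\frac{d-1}M\Big)\Big\}.
\]
Since $1-\cos\beta\ge\min(\beta^2,\omega^2)/2.2$, the \emph{cost} $\sum r_{P(i)}(1-\cos\beta_i)$ of the block is at least $\sqrt{a_3}\,\omega^2/(2.2s)$. The expected cost of all $N$ labels is $(1-\varrho)\sum r_i\le9.875N/(dM^2)$. Blocks between consecutive kept cuts are disjoint. So the expected sum of $d/(4s)$ over those with $s<d$ is at most
\[
 \frac{5.44\,N}{\sqrt{a_3}\,\omega^2M^2}\le\xi .
\]
The tabulated $\xi$ comes from the worst case $d=d_+$, $M=M_0$, $N=300$.

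Every block satisfies $1\le s/d+\mathbf1_{s<d}\,d/(4s)$. Apply this to the block following each kept cut in $[n,H]$ except the last. As $G$ is nondecreasing, summing \eqref{drop} gives
\begin{equation}\label{sum}
 \Phi(r_n)-\Phi(r_{H+1})\le\sum_{h=n}^HS_h+\frac1d\int_{\tau_n}^{\tau}G+\frac{1+\xi}M\,G(\tau),\qquad\tau=H/M .
\end{equation}
For $\tau\le\tau_1$ the same holds with $\Phi(r)=r$.

\subsection{Adding the gaps}

We eliminate the unknown $x_n$. The integral of $x_n+x$ from $x_n$ to $x$ is $(x-x_n)(3x_n+x)/2\le2x^2/3$. Hence the first term of \eqref{sum} is at most $C(x+1/M)^2$, where $C=13.174\kappa_0$.

For the second term let $\tau\le\tau_1$. Chebyshev's integral inequality replaces $1/\tau$ in \eqref{G} by its mean, which is at most $(\tau_0\tau)^{-1/2}$. Writing $x_n=yx$, we also have
\[
 \frac{(x-x_n)(3x_n+x)}{2(x_n+\ell)}=\ell w^2\,\frac{(1-y)(1+3y)}{2(1+yw)}\le\frac{\ell w^2}{1.5+.366w}.
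\]
Indeed the minimum over $y$ of $2(1+yw)/((1-y)(1+3y))$ is concave in $w$. It equals $3/2$ at $w=0$ and $1+\sqrt3/2$ at $w=1$. Put
\[
 \Lambda=\frac{2.645\,\ell}{d_-\sqrt{\tau_0\tau_1}},
\]
with $.97$ in place of the square root in the first row. The second term is at most $\Lambda w^2$ times a convex function of $w$, which is below $1.53$ at $w=0$ and equal to $1$ at $w=1$. So it is at most $\Lambda\min(1,w^2+.08)$.

Since $r_n>\rho_2$, for $\tau\le\tau_1$ we obtain
\[
 r_{H+1}\ge\rho_2-\frac{5.1(1+\xi)}{M_0}-.08\Lambda-.004-(\Lambda+C\ell^2)w^2 .
\]
Rounding these two coefficients gives $a_0$ and $a_1$. For $\tau>\tau_1$ choose $r_*=\rho_2-\Lambda-C(\bar\tau-\tau_0)^2$. Then \eqref{sum} reads
\begin{equation}\label{end}
 r_{H+1}^2\ge r_*^2-\frac{12.5}{\tau_1}\Big(\frac{1+\xi}{M_0}+\frac{\tau-\tau_1}d\Big).
\end{equation}
The entry $a_2$ is the value of the right side at $\tau_1$, rounded down. The entry $a_3$ comes from replacing $(\tau-\tau_1)/d$ by $(1-\tau_1)/d_-+(1-1/d_+)/M_0$. For instance, the first row has $\Lambda<.2673$ and $r_*>.5653$.

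We postponed the case $\tau_n>.988$. All the cuts $h\ge n$ then lie beyond $\tau_1$. Use $S_h=\varepsilon h$ in \eqref{drop}. The sum of these terms is at most $9.88\kappa_0(\bar\tau^2-.988^2)<.09$, whereas $\rho_2-r_*>.1$ in every row. So \eqref{end} still holds.

This proves \eqref{induct} and excludes $d\le45$.

\section{The remaining denominators}\label{large}

Let $d\ge46$. Now put $\tau=h/N$, $s=d/N$, $\bar m=m/N$ and $\bar e=e/N$. By Lemma~\ref{hull} the first $b$ moduli exceed $.997$. If $s\le\frac14$, then $b>.4987N$ and we take
\[
 1-\rho(\tau)=\begin{cases}.003,&\tau<.498,\\ .11+.22\tau^2,&\tau\ge.498.\end{cases}
\]
If $s>\frac14$, then $b>.3325N$ and we take
\[
 1-\rho(\tau)=\begin{cases}.003,&\tau<.33,\\ .005+.24\tau^2,&.33\le\tau<.5,\\
 .093+.24\tau^2+.04\cdot\mathbf1_{\tau\ge.96},&\tau\ge.5.\end{cases}
\]
For both profiles the mean of $\rho^2$ on $[0,1]$ exceeds $.775$. With $r_0^2=.8$, the mean of $\max\{J_2(1),J_2(\rho)\}$ is below $.095$, so $Z_2<1.1$ by \eqref{Zbound}. Hence the prefixes $h\ge b$ above the profile are admissible. They also have $Z_1\le1+(Z_2-1)/4<1.0275$, as one sees by expanding both products over pairs of labels. We prove $r_{h+1}\ge\rho(h/N)$ by induction.

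\subsection{One gap and the lattice of ranks}

For $s\le\frac14$ we have $\bar m,\bar e\ge1-s$ and $d(1-s)^2\ge46(254/300)^2>32.97$. For $\frac14<s\le\frac12$, separating the cases $m=3d$ and $m=2d$ gives
\[
 \bar m\ge\tfrac23,\qquad \bar e(\bar m+\bar e)\ge\tfrac34,\qquad s(\bar m+\bar e)\ge\tfrac38,\qquad s\bar e(\bar m+\bar e)\ge\tfrac9{32}.
\]
For $s>\frac12$ all of $s,\bar m,\bar e$ exceed $\frac12$. In the three cases \eqref{kappa} bounds $\kappa N^2$ by $1/65.94$, $32/(9N)$ and $4/N$, respectively.

Put $D=\nu/(\kappa N^2)$, and call the rank $h$ \emph{exceptional} if $\tau^2/D>.95$. At any other rank,
\begin{equation}\label{gap}
 N\Delta_h\le19.76\,\kappa N^2\tau+5.1\,\tau^3/D^2 .
\end{equation}
To see this put $y=\varepsilon LQ/(2\pi^2\chi\nu)\le1.001Z_1\tau^2/D$. If $y<\nu$, then \eqref{tw2} gives $\Delta_h\le\varepsilon L$. If $y\ge\nu$ and $\nu+y<1$, let $u$ decrease to $\nu+y$ in \eqref{tw1}. This gives
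\[
 \Delta_h\le\frac{\pi^2(\nu+y)^2}{2Q}\le\frac{\varepsilon L}\chi+\frac{\pi^2y^2}{2Q},
\]
and $Z_1^2/Q\le Z_1/h$ yields \eqref{gap}. If $\nu+y\ge1$, then $\nu(1-\nu)\le1.029\kappa N^2$. So $\nu<.016$, and the rank is exceptional.

At an exceptional rank we use Theorem~\ref{prefix} and charge
\begin{equation}\label{lump}
 N\Delta_h\le\frac{6.25}{\tau\rho(\tau)} .
\end{equation}
There is no circularity here. If the charges up to $h$ fit under the profile, then $r_h\ge\rho+6.25/(h\rho)$, and the theorem gives $r_{h+1}\ge\rho$. The bound \eqref{lump} then follows. Note also that the last term of \eqref{gap} is at least $4.6/\tau$ at an exceptional rank.

Write $h$ and the integer nearest to $h\alpha$ as $i(d,p)+j(e,p')$ with integers $i,j$. Since $0<h<d+e$, exactly one of $i,j$ is positive. Thus $\nu=|i|t/e+|j|(1-t)/d$, and \eqref{kappa} gives
\begin{equation}\label{lattice}
 \begin{aligned}
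 D&\ge\bar m\tau+|j|\,\bar e(\bar m+\bar e)&&(j\le0),\\
 D&\ge j\bar e^2+\bar m(j\bar e-\tau)=\bar e\tau+|i|\,s(\bar m+\bar e)&&(j\ge1).
 \end{aligned}
\end{equation}
Ranks with the same $j$ are $d$ apart, and ranks with the same $i$ are $e$ apart. We add the gaps from rank $b$ up to $\tau N$. All resulting bounds are largest at $N=300$.

\subsection{Denominators up to a quarter of the order}

The first terms of \eqref{gap} contribute at most $.15(\tau^2-.242)$. For fixed $j$ the bound on the second terms increases with $h$. We estimate their sum by the top term plus an integral.

For $j=0$ we have $\tau^2/D\le h/m\le1$, and the contribution is at most
\[
 5.1\Big(\frac1{225}+\frac1{46}\int_{.4987}^1y\,dy\Big)<.0644 .
\]
For $j=1$ we have $\tau^2/D\le(h/e)^2\le1$. The same formula with $y^3$ gives $.0487$.

For the other $j$, \eqref{lattice} gives $D\ge(1-s)|\tau-1.5j|\ge1.49$, so these ranks are not exceptional. The sum of $(\tau-1.5j)^{-2}$ over $j\ne0,1$ is convex in $\tau$ and below $.85$ on $[.498,1]$. They contribute at most $.0257\tau^3+.033(\tau^4-.061)$.

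There are at most $2+.0754N/d$ exceptional ranks, all with $\tau>.7125$. Each needs an additional $(6.25/\rho-4.6)/(\tau N)<5/N$, for a total below $.0416$. Including the initial $.003$, the depth $1-r_{h+1}$ is at most
\[
 .1194+.15\tau^2+.0257\tau^3+.033\tau^4\le.11+.22\tau^2\qquad(.498\le\tau\le1).
\]
The left side is convex in $\tau^2$, so it suffices to check the two endpoints.

\subsection{Denominators above a quarter of the order}

First take the ranks with $ij\ne0$. They form two families, indexed by $|j|$ when $j<0$ and by $|i|$ when $i<0$. In each family \eqref{lattice} has the form $D\ge a\tau+c\,l$, where $l\ge1$ is the index. Convexity gives
\[
 \sum_{l\ge1}\frac{\tau^3}{(a\tau+cl)^2}\le g(\tau):=\frac{\tau^3}{c(a\tau+c/2)},\qquad g(\tau y)\le\tau^2g(y).
\]
If ranks of equal index are at least $\delta N$ apart, the sum of $\tau^3/D^2$ over the family is at most $\tau^2\big(g(1)+g(1-\delta)+\cdots\big)$. Only arguments above $.33$ occur.

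\begin{center}\small
\begin{tabular}{@{}lcccc@{}}
\toprule
&$(a,c,\delta)$ for $j<0$&$(a,c,\delta)$ for $i<0$&both sums&first terms of \eqref{gap}\\
\midrule
$\frac14<s\le\frac12$&$(\frac23,\frac34,\frac14)$&$(\frac12,\frac38,\frac12)$&$6.80\,\tau^2$&$35.13(\tau^2-.1038)$\\[2pt]
$s>\frac12$&$(\frac12,\frac12,\frac12)$&$(\frac12,\frac12,\frac12)$&$6.34\,\tau^2$&$39.52(\tau^2-.1038)$\\
\bottomrule
\end{tabular}
\end{center}

Multiply the sums by $5.1$ and add the last column. These terms contribute at most $(72\tau^2-3.6)/N$ to the depth.

An exceptional rank in these families has $\tau>\frac12$ and $l=1$. It then has $D\ge(\tau+1)/2$. For $i<0$ and $s\le\frac12$ this follows from $D\ge(1-s)(\tau+2s)$, and in the other cases from the table. Hence $\tau>.96$, and each family has at most one such rank. By \eqref{lump} the two together need at most $2(10.1-4.6)/300<.04$ more.

The ranks with $ij=0$ are $e$ and the multiples of $d$. Charge \eqref{lump} at $m$ and $e$, both of which exceed $N/2$. A smaller multiple of $d$ is not exceptional and costs $5.1h/m^2$. In units of $1/N$ the totals are at most
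\[
 14.76+14.76\ \ (s>\tfrac12),\qquad
 14.76+11.72+3.83\ \ (\tfrac13<s\le\tfrac12),\qquad
 11.72+10.8+4.54\ \ (\tfrac14<s\le\tfrac13).
\]
In the last case the rank $d$ is below $b$. Only the charge $3.83$ can occur before $\tau=\frac12$. Apart from the extra $.04$, the depth is thus at most
\[
 .003+\frac{72\tau^2-3.6+3.83}{300}\quad(\tau<\tfrac12),\qquad
 .003+\frac{72\tau^2-3.6+30.4}{300}\quad(\tau\ge\tfrac12).
\]
These bounds fit under the profile.

The induction therefore reaches $h=N$ for every denominator. The full prefix is admissible, contrary to Theorem~\ref{prefix}. Hence $D_N\subseteq U_N$, and Theorem~\ref{main} is proved.

\section*{Numerical verification}
Decimals used as bounds are rounded in the safe direction. Each comes from substitution in a displayed formula or from an elementary integral or series. No search, interval subdivision or computer certificate enters the proof.

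\end{document}
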